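# A short proof of Moonen's classification of Shimura curves in $\mathcal A_g$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moonen classified the one-dimensional Shimura subvarieties of $\mathcal A_g$ in terms of quaternion algebras and primitive partial CM types. We give a short, self-contained proof that treats all Albert types at once. Write the complex structure as $J=c+j$, with $c$ in the centre and $j$ in the semisimple part of the Lie algebra. Then $cj=0$ and $c^2+j^2=-1$, and the classifying data can be read off from these two identities.

## 1. Introduction

**Known results.** Satake [Sa] and Addington [Ad] studied the symplectic representations of semisimple groups that give families of abelian varieties. Abdulali [Ab] completed Satake's classification up to multiples of the representation. Mumford [Mu] constructed Shimura curves from corestrictions of quaternion algebras. Deligne [D2, §§1.3, 2.3] determined which adjoint Shimura data come from data with a symplectic embedding.

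The precise classification in dimension one, including the centre of the group, is due to Moonen [M, Theorem 5.7]. He gives two constructions, one for Albert types I–III and one for type IV. He proves that they yield exactly the one-dimensional Shimura subdata of Siegel data whose representation is isotypic. His is the only proof I know of.

**What is new.** The theorem is Moonen's, and the contribution here is a simpler proof of both directions. It rests on two changes.

First, we compute with the complex structure inside the associative algebra $\operatorname{End}(V_{\mathbb R})$, instead of with cocharacters. Second, we use the algebra *generated* by the Lie algebra, instead of its commutant, the endomorphism algebra. The generated algebra has the same description in all cases, and its centre is primitive by construction.

| Step | In [M] | Here |
|---|---|---|
| Representations of the semisimple part | Deligne–Serre theorem on minuscule weights (4.4) | $j^3=-j$ |
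| Rational structure | Tits's theory, corestriction, Albert types, three subcases in type IV (2.4, §3, 4.8–4.11) | a module over one simple algebra |
| Partial CM type | lift of $h^2$, a determinant computation, a weight count (4.5–4.7, 4.11) | $c^2=-1-j^2$ |
| Primitivity | two double centraliser arguments, stabilisers in a character lattice (4.10, 4.18) | Lemma 2 |
| Polarisation | quoted from Deligne (5.4) | constructed directly |

Section 2 states the theorem, and Section 3 proves it. Section 4 checks that our single construction is exactly Moonen's two. Section 5 recovers the endomorphism algebras and the non-isotypic case. No result of [M] is used.

**Borrowed ideas.** Separating the central and semisimple parts of a Hodge structure goes back to Satake and Deligne. Using a CM field to supply the missing part of the complex structure goes back to Shimura and Deligne [D1, §6], [D2, §2.3]. The density argument for polarisations is Deligne's [D2, §1.1], and the positivity argument is the classical one for the Rosati involution. A form of Lemma 2 occurs inside the proof of [M, 4.18].

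**Conventions.** Put $\Gamma=\operatorname{Aut}(\mathbb C)$. For a number field $E$, it acts transitively on $\operatorname{Emb}(E)=\operatorname{Hom}(E,\mathbb C)$, through its quotient $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. We extend each embedding $\mathbb C$-linearly to $E_{\mathbb C}=E\otimes\mathbb C$. Put $T_E=\operatorname{Res}_{E/\mathbb Q}\mathbb G_m$ and $\mathbb S=\operatorname{Res}_{\mathbb C/\mathbb R}\mathbb G_m$. Gothic letters denote Lie algebras, and associative algebras contain $1$.

The proof uses the following textbook facts.

- Representations of reductive groups are semisimple, and the irreducible representations of $\mathrm{SL}_2$ are the $\operatorname{Sym}^n$.
- A finite-dimensional algebra with a faithful simple module is simple, and all its modules are multiples of that one (Wedderburn).
- For a $\mathbb Q$-vector space $V$, a $\Gamma$-stable subspace of $V_{\mathbb C}$ is defined over $\mathbb Q$.
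- In characteristic zero, inclusions of connected algebraic subgroups and equalities of homomorphisms from connected groups can be checked on Lie algebras. Taking Lie algebras commutes with intersections.

## 2. The theorem

### 2.1. Triples

Let $F$ be a totally real field. Let $D$ be a quaternion algebra over $F$, possibly $M_2(\mathbb Q)$, that splits at exactly one real embedding $\sigma_0$. Put $S=\operatorname{Res}_{F/\mathbb Q}\mathrm{SL}_{1,D}$, and fix identifications
$$S_{\mathbb R}=\mathrm{SL}_{2,\mathbb R}\times K\quad(K\text{ compact}),\qquad S_{\mathbb C}=\prod_{\sigma\in\operatorname{Emb}(F)}\mathrm{SL}_{2,\mathbb C}.$$
Define $j\in\mathfrak s_{\mathbb R}$ and $h_D\colon\mathbb S\to S^{\rm ad}_{\mathbb R}$ by
$$j=\left(\begin{pmatrix}0&-1\\1&0\end{pmatrix},0\right),\qquad h_D(a+bi)=\left(\begin{bmatrix}a&-b\\b&a\end{bmatrix},1\right).$$
The differential of $h_D$ is $a+bi\mapsto bj$. The $S^{\rm ad}(\mathbb R)$-conjugacy class $Y_D$ of $h_D$ is a union of two half-planes. It is standard that the $(S^{\rm ad},Y_D)$ are the one-dimensional adjoint Shimura data. As in Moonen's theorem, we fix $F$ and $D$.

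A **triple** $(G,Y,\rho)$ consists of a Shimura datum $(G,Y)$ and a faithful rational representation $\rho\colon G\hookrightarrow\mathrm{GSp}(V,\psi)$, subject to three conditions.

1. The adjoint datum is isomorphic to $(S^{\rm ad},Y_D)$.
2. $G$ is the generic Mumford–Tate group: no proper $\mathbb Q$-subgroup contains the images of all $h\in Y$.
3. $\rho$ is an embedding into the Siegel datum: each $h\in Y$ acts by $h(a+bi)=a+bJ$, where $J^2=-1$ and $\psi(x,Jy)$ is symmetric and definite on $V_{\mathbb R}$.

We identify $G$ with its image. The triple is **isotypic** if $V$ is a multiple of an irreducible rational representation of $G$.

### 2.2. Representations of $S$

For $I\subset\operatorname{Emb}(F)$, let $\mathrm{St}_I$ be the tensor product of the standard representations of the factors of $S_{\mathbb C}$ indexed by $I$. An element $\gamma\in\Gamma$ permutes the factors and carries $\mathrm{St}_I$ to $\mathrm{St}_{\gamma I}$.

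Since $\mathrm{St}_I$ occurs in $(D^{\otimes|I|})_{\mathbb C}$, it occurs in $W_{\mathbb C}$ for some irreducible rational representation $W$. This $W$ is unique, because $\operatorname{Hom}_S$ commutes with extension of scalars.

Let $B\subset\operatorname{End}(W)$ be the algebra generated by $\mathfrak s$. It is simple, so its centre $k$ is a field. The simple factors of $B_{\mathbb C}=\prod_{\tau\in\operatorname{Emb}(k)}B\otimes_{k,\tau}\mathbb C$ correspond to the distinct constituents of $W_{\mathbb C}$, and $\Gamma$ permutes them transitively. So $W$, $B$ and $k$ depend only on the orbit $\mathbf I=\Gamma I$. Moreover, there is a $\Gamma$-equivariant bijection
$$\operatorname{Emb}(k)\to\mathbf I,\qquad\tau\mapsto I_\tau,\qquad\text{with}\quad B\otimes_{k,\tau}\mathbb C=\operatorname{End}(\mathrm{St}_{I_\tau}).$$
Complex conjugation acts trivially on $\mathbf I$, so $k$ is totally real.

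Let $E/k$ be a finite extension, and write $I_\varphi=I_{\varphi|_k}$ for $\varphi\in\operatorname{Emb}(E)$. A nonzero finite-dimensional $E\otimes_kB$-module $V$ carries commuting actions of $T_E$ and $S$. We have $V_{\mathbb C}=\bigoplus_\varphi V_\varphi$, where $E$ acts on $V_\varphi$ through $\varphi$, and $V_\varphi$ is a nonzero multiple of $\mathrm{St}_{I_\varphi}$. Hence, as operators on $V_\varphi$,
$$j^2=-1\ \text{ if }\sigma_0\in I_\varphi,\qquad j=0\ \text{ if }\sigma_0\notin I_\varphi.\tag{1}$$
From now on, products of Lie algebra elements are products of operators on $V_{\mathbb C}$.

### 2.3. The construction

A **type** $(\mathbf I,E,\Phi)$ consists of an orbit $\mathbf I$ of nonempty subsets of $\operatorname{Emb}(F)$, a finite extension $E/k$ that is totally real or CM, and a subset $\Phi\subset\operatorname{Emb}(E)$ with the following properties.

- **(T1) Partial CM type.** The set $\{\varphi:\sigma_0\notin I_\varphi\}$ is the disjoint union of $\Phi$ and $\overline\Phi$.
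- **(T2) Primitivity.** If $\varphi\ne\varphi'$ agree on $k$, then $\gamma\varphi\in\Phi$ and $\gamma\varphi'\notin\Phi$ for some $\gamma\in\Gamma$.

Given (T1), define $c\in E_{\mathbb R}$ by
$$\varphi(c)=\begin{cases}i&\text{if }\varphi\in\Phi,\\-i&\text{if }\varphi\in\overline\Phi,\\0&\text{otherwise.}\end{cases}\tag{2}$$
Let $Z\subset T_E$ be the smallest $\mathbb Q$-subtorus with $1,c\in\mathfrak z_{\mathbb R}$. For a nonzero finite-dimensional $E\otimes_kB$-module $V$, put
$$G=\operatorname{im}\bigl(Z\times S\to\mathrm{GL}(V)\bigr),\qquad J=c+j,\qquad h(a+bi)=a+bJ.$$
Let $Y$ be the $G(\mathbb R)$-conjugacy class of $h$. Call a symplectic form $\psi$ on $V$ **admissible** if it makes $(G,Y)$ and the inclusion of $G$ a triple. Write $\dagger$ for the adjoint with respect to $\psi$.

**Theorem 1 (Moonen).**

**(a)** *For every type and every $V$, there is an admissible form $\psi$ with $\psi(x,Jx)>0$ for $x\neq0$. The resulting triple is isotypic. If $V$ is the simple $E\otimes_kB$-module, then $V$ is irreducible under $G$.*

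**(b)** *Every isotypic triple is obtained from a type, a module $V$ and an admissible form.*

**(c)** *Given $\psi$ as in (a), the admissible forms are exactly the forms $\pm\psi(ax,y)$, where $a\in\operatorname{End}_G(V)$ satisfies $a^\dagger=a$ and has only positive eigenvalues.*

## 3. Proof

### 3.1. Primitivity

**Lemma 2.** *Assume (T1). Then (T2) holds if and only if $E=k[\mathfrak z]$.*

*Proof.* Let $\varphi,\varphi'$ agree on $k$, and let $E'\subset E$ be the subfield on which they agree. The equations $(\gamma\varphi)(x)=(\gamma\varphi')(x)$, for $\gamma\in\Gamma$, define a $\Gamma$-stable subspace of $E_{\mathbb C}$ whose set of rational points is $E'$. That subspace is therefore $E'_{\mathbb C}$. By the definition of $Z$,
$$\varphi|_{\mathfrak z}=\varphi'|_{\mathfrak z}\iff Z\subset T_{E'}\iff c\in E'_{\mathbb R}\iff(\gamma\varphi)(c)=(\gamma\varphi')(c)\text{ for all }\gamma.$$

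Since $I_{\gamma\varphi}=I_{\gamma\varphi'}$, the two numbers on the right are both zero or both in $\{\pm i\}$. Composing $\gamma$ with complex conjugation changes both signs. So the last condition fails exactly when $\gamma\varphi\in\Phi$ and $\gamma\varphi'\notin\Phi$ for some $\gamma$.

Thus (T2) says that distinct embeddings of $E$ have distinct restrictions to $k[\mathfrak z]$. This means that $E=k[\mathfrak z]$. ∎

### 3.2. Proof of (b)

Let $(G,Y,\rho)$ be an isotypic triple, and let $Z'$ be the connected centre of $G$. Identify the adjoint datum with $(S^{\rm ad},Y_D)$. The image of $Y$ contains one of the two half-planes. They are exchanged by any element of $D^\times$ whose reduced norm is negative at $\sigma_0$. So we can choose the identification such that some $h\in Y$ lifts $h_D$. The identification lifts to an isogeny $S\to G^{\rm der}$, and $\mathfrak g=\mathfrak z'\oplus\mathfrak s$.

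**Step 1. The two identities.** Differentiating $h(a+bi)=a+bJ$ shows that $1\in\mathfrak z'$ and that $J=c+j$ for some $c\in\mathfrak z'_{\mathbb R}$. Conjugation by $\operatorname{diag}(i,-i)$ in the $\sigma_0$-factor of $S(\mathbb C)$ fixes $c$ and sends $j$ to $-j$. Hence $(c-j)^2=(c+j)^2=-1$. Since $c$ and $j$ commute,
$$cj=0,\qquad c^2+j^2=-1.\tag{3}$$

**Step 2. The orbit.** By (3), $j^3=-j$. On a constituent $\bigotimes_\sigma\operatorname{Sym}^{n_\sigma}$ of the $S_{\mathbb C}$-module $V_{\mathbb C}$, the operator $j$ has the eigenvalue $i\,n_{\sigma_0}$. Thus $n_{\sigma_0}\le1$. The set of constituents is $\Gamma$-stable and $\Gamma$ is transitive on $\operatorname{Emb}(F)$, so all $n_\sigma\le 1$. Every constituent is therefore some $\mathrm{St}_I$.

Write $V=V_1^{\oplus r}$ with $V_1$ irreducible under $G$. The rational $S$-isotypic components of $V_1$ are $G$-stable, so there is only one. Hence, under $S$, the space $V$ is a multiple of the representation $W$ attached to a single orbit $\mathbf I$. The members of $\mathbf I$ are nonempty because $\mathfrak s$ acts nontrivially. The subalgebra of $\operatorname{End}(V)$ generated by $\mathfrak s$ is the algebra $B$, with centre $k$.

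**Step 3. The field.** Define $E=k[\mathfrak z']\subset\operatorname{End}(V)$. It lies in the centre of the algebra generated by $\mathfrak g$, and that algebra acts faithfully on $V_1$. So $E$ is a commutative subalgebra of the division algebra $\operatorname{End}_G(V_1)$. Thus $E$ is a field, and $V$ is an $E\otimes_kB$-module.

For $x\in\mathfrak g$, the operator $x+x^\dagger$ is a scalar. So $\dagger$ preserves $\mathfrak z'$ and $B$, hence also $k$ and $E$. As $E$ commutes with $J$, the operator $e^\dagger$ is also the adjoint of $e\in E$ for the definite form $\psi(x,Jy)$. Extend this form to a definite hermitian form on $V_{\mathbb C}$. For $0\neq v\in V_\varphi$, the equality $\langle ev,v\rangle=\langle v,e^\dagger v\rangle$ gives
$$\varphi(e^\dagger)=\overline{\varphi(e)}.\tag{4}$$
This holds for every $\varphi$, so $E$ is totally real or CM.

**Step 4. The partial CM type.** By (1) and (3), $\varphi(c)=0$ if $\sigma_0\in I_\varphi$, and $\varphi(c)=\pm i$ otherwise. Since $c$ is real, $\overline\varphi(c)=\overline{\varphi(c)}$. Hence $\Phi=\{\varphi:\varphi(c)=i\}$ satisfies (T1), and $c$ is the element (2).

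**Step 5. The group.** We have $Z'\subset T_E$ and $1,c\in\mathfrak z'_{\mathbb R}$, so the torus $Z$ of §2.3 lies in $Z'$. The normal subgroup $Z\cdot G^{\rm der}$ of $G$ has $1$ and $J$ in its real Lie algebra. It therefore contains the image of $h$ and of all its conjugates. By condition 2, it equals $G$. Thus $\mathfrak z=\mathfrak z'$, so $E=k[\mathfrak z]$, and Lemma 2 gives (T2).

So $(\mathbf I,E,\Phi)$ is a type, and $G$ and $h$ are those constructed from it and $V$. The given form is admissible by definition. ∎

### 3.3. Proof of (a)

Fix a type and a module $V$.

**The Shimura datum.** By (1) and (2), on each $V_\varphi$ one of $c,j$ is zero and the other has square $-1$. So $J^2=-1$, and $h$ is a homomorphism. It factors through $G_{\mathbb R}$ because $1,J\in\mathfrak g_{\mathbb R}$.

Every $\sigma$ lies in some member of $\mathbf I$, so $\mathfrak s$ acts faithfully. Hence $G$ is connected reductive, with $\mathfrak g=\mathfrak z\oplus\mathfrak s$ and $G^{\rm ad}=S^{\rm ad}$. The projection of $h$ to $G^{\rm ad}_{\mathbb R}$ has differential $a+bi\mapsto bj$, so it is $h_D$. The axioms of a Shimura datum [D2, (2.1.1.1–3)] depend only on this projection. Thus $(G,Y)$ is a Shimura datum satisfying condition 1.

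**Genericity.** Suppose that all elements of $Y$ factor through a $\mathbb Q$-subgroup $G'\subset G$. Then $\mathfrak g'_{\mathbb R}$ contains $1$ and all $c+gjg^{-1}$ with $g\in\mathrm{SL}_2(\mathbb R)$. The differences of the latter elements span a nonzero ideal of $\mathfrak{sl}_2(\mathbb R)$, hence all of it. Since $\mathfrak g'_{\mathbb C}$ is $\Gamma$-stable, it contains every factor of $\mathfrak s_{\mathbb C}$. Then $c=J-j\in\mathfrak g'_{\mathbb R}$, so $(G'\cap Z)^0=Z$ by minimality. Hence $G'=G$, which is condition 2.

**The polarisation.** Let $E^-=\{e\in E:\bar e=-e\}$. By (2), $c\in E^-_{\mathbb R}$. This is the Lie algebra of the compact group $U=\{u\in E_{\mathbb R}:u\bar u=1\}$. The compact group $L=U\times K(\mathbb R)$ acts on $V_{\mathbb R}$, commuting with $\mathrm{SL}_2(\mathbb R)$ and with $c$. Only the trivial and standard representations of $\mathrm{SL}_2(\mathbb R)$ occur, so
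$$V_{\mathbb R}=M_0\oplus(\mathbb R^2\otimes M_1)$$
for representations $M_0,M_1$ of $L$. Here $J=c$ on the first summand and $J=j$ on the second.

Choose $L$-invariant inner products $b_0,b_1$ on $M_0,M_1$. Take the orthogonal sum of the forms $b_0(cx,y)$ and $\det\otimes\, b_1$. It is alternating, because $c\in\operatorname{Lie}L$ is skew for $b_0$. It is invariant under $\mathrm{SL}_2(\mathbb R)\times L$. Its value on $(x,Jx)$ is positive for $x\ne0$, because $b_0(cx,cy)$ and $\det(u,jv)$ are inner products on $M_0$ and $\mathbb R^2$.

The alternating forms for which $E^-$ and $\mathfrak s$ are skew make up a vector space defined over $\mathbb Q$. Positivity on $(x,Jx)$ defines an open subset of its real points, and we have just shown that this subset is nonempty. So it contains a rational form $\psi$, which is nondegenerate by positivity.

The real Lie algebra of $\mathrm{GSp}(V,\psi)$ contains $1$, $c$ and $\mathfrak s$. By the minimality of $Z$, it follows that $G\subset\mathrm{GSp}(V,\psi)$. As $J$ is skew, $\psi(x,Jy)$ is symmetric. So condition 3 holds for $h$, and hence for its conjugates.

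**Isotypy.** The algebra generated by $\mathfrak g$ contains $B$, hence $k$, hence $k[\mathfrak z]=E$ by Lemma 2. So it is the simple algebra $E\otimes_kB$. Its simple module is therefore irreducible under $G$, and $V$ is a multiple of that module. ∎

### 3.4. Proof of (c)

Every symplectic form on $V$ is $\psi_a(x,y)=\psi(ax,y)$ for an invertible $a=a^\dagger$. Suppose that $\psi_a$ is admissible. For each $h'\in Y$, the operator $h'(i)$ is skew for both $\psi$ and $\psi_a$, so it commutes with $a$. By condition 2, $G$ commutes with $a$.

Conversely, let $a=a^\dagger$ be invertible and commute with $G$. Then $G\subset\mathrm{GSp}(V,\psi_a)$, and $a$ is self-adjoint for the inner product $\psi(x,Jy)$. So $\psi_a(x,Jy)$ is symmetric, and it is definite exactly when all eigenvalues of $a$ have the same sign. ∎

## 4. Agreement with Moonen's formulation

We check that §2.3 is the union of Constructions 1 and 2 of [M, 5.5, 5.6].

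**The data.** Suppose that $\mathbf I=\{\operatorname{Emb}(F)\}$. Then $k=\mathbb Q$ and $\Phi=\emptyset$, and (T2) forces $E=\mathbb Q$. So $c=0$, $Z=\mathbb G_m$ and $V=W^{\oplus r}$. Here $W$ is the irreducible representation with highest weight $(1,\dots,1)$, which Moonen calls the corestriction representation. These are the data of Construction 1.

For any other orbit, some member omits $\sigma_0$. Then $\Phi\ne\emptyset$ and $\Phi\cap\overline\Phi=\emptyset$, so $E$ is CM. Its maximal real subfield contains $k$. Conditions (T1) and (T2) are Moonen's definition [M, 4.16] of a primitive partial CM type relative to $(k,\{I\in\mathbf I:\sigma_0\notin I\})$. These are the data of Construction 2.

**The module.** Put $\mathcal E=\operatorname{End}_S(W)$, so that $B=\operatorname{End}_{\mathcal E}(W)$. Moonen takes multiples of $H\otimes_{\mathcal E}W$, where $H$ is the simple right $E\otimes_k\mathcal E$-module. The $B$-submodules of $H\otimes_{\mathcal E}W$ are the $H'\otimes_{\mathcal E}W$ with $H'$ an $\mathcal E$-subspace of $H$. Such a submodule is $E$-stable exactly when $H'$ is. So $H\otimes_{\mathcal E}W$ is the simple $E\otimes_kB$-module.

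**The torus and $h$.** Moonen uses a cocharacter $\tilde\mu_{\rm c}$ of $T_E$. Its $\varphi$-component is $z^2$ for $\varphi\in\Phi$, is $1$ for $\varphi\in\overline\Phi$, and is $z$ otherwise. Its differential is $1-ic$. His torus, the smallest $\mathbb Q$-subtorus through which $\tilde\mu_{\rm c}$ factors, is therefore our $Z$.

He also uses the cocharacter
$$\tilde\mu_{\rm s}(z)=\frac1{2z}\begin{pmatrix}z^2+1&i(z^2-1)\\-i(z^2-1)&z^2+1\end{pmatrix}$$
of the $\sigma_0$-factor of $S_{\mathbb C}$, whose differential is $-ij$. He defines $h$ by $h_{\mathbb C}=\mu\cdot\bar\mu$, where $\mu^2=\tilde\mu_{\rm c}\tilde\mu_{\rm s}$ on $V_{\mathbb C}$. The differential of $\mu$ is thus $(1-iJ)/2$, the projection onto the $i$-eigenspace of $J$. So his $h$ is $a+bi\mapsto a+bJ$.

**The forms.** Moonen allows the forms $\psi_a$ with $a$ symmetric and totally positive. These are the forms of Theorem 1(c), up to a sign that does not change the Siegel datum.

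Thus Theorem 1 gives [M, Theorem 5.7] in full.

## 5. Complements

### 5.1. Endomorphism algebras and dimensions

The proof did not need the endomorphism algebras, but their description in [M, 4.8, 4.12] follows quickly. Let $V$ be the simple module, let $A=\operatorname{End}_G(V)$, and let $\ell$ be the size of the members of $\mathbf I$. The algebra $E\otimes_kB$ is central simple of degree $2^\ell$ over $E$. So $A$ is the division algebra Brauer equivalent to $E\otimes_k\mathcal E$, and
$$g=\tfrac12\dim_{\mathbb Q}V=[E:\mathbb Q]\cdot2^{\ell-1}\cdot\deg A.$$

The involution $\dagger$ preserves $B$ and fixes $k$ by (4), so the Brauer class of $B$ has order at most $2$. Over a number field, the index of a central simple algebra equals the order of its class [P, §18.6]. Hence $\deg\mathcal E\le2$ and $\deg A\le2$.

For $\tau\in\operatorname{Emb}(k)$, the algebra $B\otimes_{k,\tau}\mathbb R$ is the real algebra generated by $\mathfrak s_{\mathbb R}$ in $\operatorname{End}(\mathrm{St}_{I_\tau})$. This is $\bigotimes_{\sigma\in I_\tau}(D\otimes_{F,\sigma}\mathbb R)$, which splits exactly when $|I_\tau\setminus\{\sigma_0\}|$ is even. There are two cases.

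- If $\mathbf I=\{\operatorname{Emb}(F)\}$, then $B$ is the algebra of $\Gamma$-invariants in $\bigotimes_\sigma(D\otimes_{F,\sigma}\mathbb C)$, namely $\operatorname{Cor}_{F/\mathbb Q}D$. So $A=\mathbb Q$ if this algebra splits, and $A$ is a quaternion algebra otherwise. Moreover, $A$ splits over $\mathbb R$ exactly when $[F:\mathbb Q]$ is odd.
- For any other orbit, some members contain $\sigma_0$ and some do not. Both parities occur, so $\mathcal E$ is a quaternion division algebra. Then $A=E$ if $E$ splits $\mathcal E$, and $A\cong E\otimes_k\mathcal E$ otherwise.

### 5.2. Triples that are not isotypic

Take $t\ge1$ polarised spaces $(V_n,\psi_n,c_n+j)$, for $1\le n\le t$, from Theorem 1(a). Their orbits need not be distinct. Take also a polarised Hodge structure $(V_0,\psi_0)$, possibly zero, given by a complex structure $c_0$ whose Mumford–Tate group is a torus. Normalise $\psi_0(x,c_0x)$ to be positive, and let $S$ act trivially on $V_0$.

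On the orthogonal sum $V$, put $c=(c_0,\dots,c_t)$ and $J=c+j$. Let $Z\subset\mathrm{GL}(V)$ be the smallest $\mathbb Q$-subgroup with $1,c\in\mathfrak z_{\mathbb R}$. It is a subtorus of the product of the tori of the summands. Define $G$, $h$ and $Y$ as in §2.3.

**Corollary 3.** *This construction gives a triple. Up to the sign of $\psi$, every triple arises in this way.*

*Proof.* The verifications of conditions 1 and 2 in §3.3 apply unchanged. Condition 3 holds because $c$ and $\mathfrak s$ are skew for $\psi$, and $\psi(x,Jx)>0$ for $x\ne0$.

Conversely, given a triple, write $J=c+j$ as in §3.2. A $G$-stable subspace is $J$-stable after extension to $\mathbb R$, so it is nondegenerate for $\psi$. Hence $V$ is an orthogonal sum of irreducible representations. Let $V_0$ be the sum of those on which $S$ acts trivially; $G$ acts on it through a torus. On each remaining summand, the image of $G$ defines an isotypic triple, to which §3.2 applies with the same identification of the adjoint datum. Finally, the argument of Step 5 shows that $G=Z\cdot G^{\rm der}$. ∎
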